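\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\capa}{\operatorname{cap}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Comparison principles on almost complex surfaces]{Comparison
principles and integral estimates for plurisubharmonic functions on
almost complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about the Monge--Amp\`ere operator $(i\p\pb u)^2$ acting
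on bounded plurisubharmonic (psh) functions on an almost complex
surface, that is, a real four--manifold with a smooth almost complex
structure $J$. In $\C^2$ three basic tools for this operator are the
comparison principle, the identity between the capacity of a set and
the mass of its extremal function, and the Chern--Levine--Nirenberg
inequality, see \cite{BT}, \cite{CLN} and \cite[Chapter III]{Dem}.
Their proofs use that $i\p\pb u$ is closed.

This current is in general not closed when $J$ is not integrable.
Pli\'s nevertheless defined its square in \cite{P2} and developed the
corresponding capacity in \cite{P3}. The analogues of the three tools
were left open, and they are the three questions of
\cite[Section 8]{P3}.
\begin{enumerate}
\item Let $u,v$ be bounded and psh, with
$(i\p\pb u)^2\geq(i\p\pb v)^2$, and $u\leq v$ outside a compact set.
Is $u\leq v$ everywhere?
\item In a strictly pseudoconvex domain, can the outer capacity of a
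set $E$ be bounded in terms of $\int(i\p\pb u_E^*)^2$, where $u_E^*$
is the extremal function of $E$?
\item Is $u\,(i\p\pb v)^2$ well defined for every psh $u$ and every
bounded psh $v$?
\end{enumerate}
The first question is stated there to be open even for continuous
functions. A positive answer was known when $u$ and $v$ are continuous
and $u-v$ has modulus of continuity $|\log r|^{-4}$,
\cite[Section 5.3]{P2}.

We answer the three questions affirmatively. The starting point is an
idea of Guti\'errez and Montanari \cite{GM}, who built on Trudinger
and Wang \cite{TW}. On the Heisenberg group they add to the
determinant of the horizontal Hessian a multiple of the square of the
commutator $[X,Y]u$. The sum satisfies an integral comparison
principle, and since both summands are nonnegative, each one is
controlled by the oscillation of $u$. Here the commutator is
$[Z_1,Z_2]^{0,1}u$, with $Z_1,Z_2$ a frame of $(1,0)$ vector fields,
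and the corrected operator is $(dd^cu)^2$. Its splitting into
nonnegative terms was observed by Delano\"e \cite{De} in the study of
a Calabi--Yau type equation, see also \cite{WZ}.

The work consists in returning from the corrected operator to
$(i\p\pb u)^2$. A logarithmic change of the unknown absorbs the
commutator term and answers the first question, Theorem
\ref{thm:bounded}. An exponential weight answers the second with a
linear bound, Theorem \ref{thm:capacity}. For the third, Theorem
\ref{thm:CLN}, we exploit a cancellation: certain singular integrals
of a bounded psh function are bounded, and small at small scales,
Proposition \ref{prop:cancel}. These estimates also lead to a maximum
principle with right hand side in $L^p$ for every $p>1$, Theorem
\ref{thm:max}. As a consequence, the existence theorems of
Ko\l odziej \cite{K} and Ko\l odziej and Nguyen \cite{KN} for $L^p$
densities hold on almost complex surfaces, Theorems \ref{thm:dirichlet}
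and \ref{thm:compact}. For nonintegrable $J$, smooth data were treated
in \cite{P1} and \cite{CTW}, and continuous Dirichlet data in
\cite{HL}; see also \cite{GP} for uniform estimates. All our results
concern complex dimension two.

Section \ref{sec:prelim} fixes the notation and lists the results we
quote. Section \ref{sec:smooth} carries out the argument of \cite{GM}
for smooth functions. The three questions are answered, in order, in
Sections \ref{sec:bounded}, \ref{sec:capacity} and \ref{sec:CLN}. The
maximum principle and the existence theorems are in Section
\ref{sec:max}.

\section{Preliminaries and plurisubharmonicity}\label{sec:prelim}

Fix a positive $(1,1)$ form $\omega$. Lebesgue norms and the measure
$|E|$ of a set refer to $\omega^2$. For smooth real functions let
$d^cu=\frac i2(\pb u-\p u)$ and
\[
\cH(u)=i\p\pb u,\qquad \cG(u)=du\wedge d^cu=i\p u\wedge\pb u,
\]
and define $|du|$ and the elliptic operator $L$ by
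\[
\cG(u)\wedge\omega=|du|^2\omega^2,\qquad
\cH(u)\wedge\omega=(Lu)\,\omega^2 .
\]
We have $\cH(\chi(u))=\chi'(u)\cH(u)+\chi''(u)\cG(u)$. A smooth
function is psh if $\cH(u)\geq0$, and strictly psh if $\cH(u)>0$.

\subsection{The corrected operator}
Splitting into types,
\[
dd^cu=\cH(u)+\Theta(u),\qquad \Theta(u)=\theta(u)+\overline{\theta(u)},
\]
where $\theta(u)$ is the $(2,0)$ form with
$\theta(u)(Z_1,Z_2)=-i\,[Z_1,Z_2]^{0,1}u$. Thus $\theta(u)$ is a
combination of $\bar Z_1u$ and $\bar Z_2u$ with smooth coefficients.
Set
\begin{equation}\label{eq:M}
\cM(u)=(dd^cu)^2=\cH(u)^2+\Theta(u)^2,\qquad
\Theta(u)^2=2\,\theta(u)\wedge\overline{\theta(u)}\geq0 .
\end{equation}
On each compact set there is $N\geq1$ such that
\begin{equation}\label{eq:N}
|\Theta(u)\wedge\Theta(v)|\leq N\,|du|\,|dv|\,\omega^2 .
\end{equation}
We also need
\[
\cA(u,v)=du\wedge d^cv-dv\wedge d^cu
=i(\pb u\wedge\pb v-\p u\wedge\p v),
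\]
which satisfies $\cA(u,v)^2=2\,\cG(u)\wedge\cG(v)$. If $\chi$ has
compact support, then Stokes' theorem gives
\begin{align}
\int(\chi\,dd^cu-u\,dd^c\chi)\wedge dd^cv
&=-\int\cA(\chi,u)\wedge\Theta(v),\label{eq:I1}\\
\int\chi\,\cM(v)
&=-\int\cG(v)\wedge\cH(\chi)-\int\cA(\chi,v)\wedge\Theta(v).
\label{eq:I2}
\end{align}
For \eqref{eq:I2}, write the left hand side as
$-\int d\chi\wedge d^cv\wedge dd^cv$ and use
\[
d(dv\wedge d^c\chi\wedge d^cv)
=dv\wedge d^c\chi\wedge dd^cv-\cG(v)\wedge\cH(\chi).
\]
The same proof gives \eqref{eq:I2} in a smooth bounded domain when
$\chi$ and $v$ both vanish on the boundary.

\subsection{Nonsmooth functions}
An upper semicontinuous, locally integrable function is psh if it is
subharmonic along $J$--holomorphic discs. Such a function is
$L$--subharmonic, and equals its essential upper limit at each point
\cite{HL}. Hence an inequality between psh functions which holds
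almost everywhere in an open set holds everywhere in that set.

A relatively compact domain $\Omega$ is \emph{strictly pseudoconvex}
if $\Omega=\{\rho<0\}$, where $\rho$ is smooth and strictly psh near
$\bar\Omega$ and $d\rho\neq0$ on $\p\Omega$. By a \emph{ball} we mean a
coordinate ball $B=\{|x|<R\}$ such that $\rho_B=|x|^2-R^2$ is strictly
psh near the closure of $2B$. Every point is the center of arbitrarily
small balls. We use the following known facts.
\begin{enumerate}
\item[(A)] A psh function in a strictly pseudoconvex domain is the
decreasing limit of smooth psh functions, \cite[Theorem 4.1]{HLP}.
\item[(B)] Locally bounded psh functions are in $W^{1,2}_{loc}$. If a
sequence of them decreases, or increases almost everywhere, to a
locally bounded psh function, then it converges in $W^{1,2}_{loc}$,
\cite[Proposition 4.2]{P2}. Passing to subsequences and adding
constants, the same follows for locally uniform convergence.
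\item[(C)] If $\Omega$ is strictly pseudoconvex,
$f,\phi\in C^\infty(\bar\Omega)$ and $f>0$, then there is a psh
$u\in C^\infty(\bar\Omega)$ with $\cH(u)^2=f\omega^2$ and $u=\phi$ on
$\p\Omega$, \cite{P1}.
\end{enumerate}
By \eqref{eq:M} and \eqref{eq:I2}, $\int\chi\,\cH(v)^2$ is a quadratic
form in $dv$ with bounded coefficients. So $v\mapsto\cH(v)^2$ extends
continuously from smooth functions to $W^{1,2}_{loc}$, and this is the
operator of \cite{P2}. By (A) and (B), $\cH(v)^2$ is a nonnegative
measure if $v$ is locally bounded and psh, and these measures converge
weakly along the sequences in (B).

Finally, $m(s,t)$ denotes a smooth convex function, nondecreasing in
each variable, with $0\leq m(s,t)-\max\{s,t\}\leq1$ and
$m(s,t)=\max\{s,t\}$ for $|s-t|\geq1$. If $u,v$ are psh, so is
$m(u,v)$.

\section{Comparison principle for the corrected operator}
\label{sec:smooth}

The counterpart of \cite[Theorem 3.1]{GM} reads as follows.

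\begin{theorem}\label{thm:smooth}
Let $u,v$ be smooth and psh in an open set $\Omega$, and suppose
$D=\{u<v\}\Subset\Omega$. Then
\[
\int_D\cM(v)\leq\int_D\cM(u).
\]
\end{theorem}

\begin{proof}
Take $\chi$ smooth and convex with $\chi=0$ on $(-\infty,\e]$ and
$\chi'=1$ on $[2\e,\infty)$, and let $w=u+\chi(v-u)$. Then
\[
\cH(w)=(1-\chi')\cH(u)+\chi'\cH(v)+\chi''\cG(v-u)\geq0,
\]
so $\cM(w)\geq0$ by \eqref{eq:M}. Since $w-u$ has compact support in
$D$, Stokes' theorem gives $\int_D\cM(w)=\int_D\cM(u)$. On
$\{v-u>2\e\}$ we have $\cM(w)=\cM(v)$, and we let $\e\to0$.
\end{proof}

\subsection{Oscillation estimate}
Let $B$ be a ball and $K\subset B$ compact. Choose $\Lambda$ with
$\Lambda\rho_B<-5$ on $K$. For $v$ psh in $B$ with $|v|\leq1$ put
\begin{equation}\label{eq:hat}
\hat v=m(v,\Lambda\rho_B+3).
\end{equation}
This function is psh and $|\hat v|\leq4$. It equals $v$ near $K$, and
equals $\Lambda\rho_B+3$ outside the compact set
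$K_0=\{\Lambda\rho_B\leq-1\}$.

\begin{proposition}\label{prop:osc}
There is $C$ such that, for all smooth psh $u,v$ in $B$ with
$|u|,|v|\leq1$,
\[
\int_K\cM(v)+\int_K\cA(u,v)^2+\int_K|dv|^2\omega^2\leq C .
\]
\end{proposition}

\begin{proof}
First, $\int_K\cM(v)\leq\int_B\cM(\hat v)=\Lambda^2\int_B\cM(\rho_B)$.
Next, $U=(u+1)^2$ and $V=(v+1)^2$ satisfy $\cH(U)\geq2\cG(u)$ and
$\cH(V)\geq2\cG(v)$. Therefore $\cA(u,v)^2\leq\cM(U+V)$, to which the
first bound applies. Also $2|dv|^2\leq LV$, which we integrate by
parts against a cutoff function.
\end{proof}

\subsection{A convergence lemma}
The next statement is of a familiar kind, see \cite{BT} and \cite{P3}.
We prove it in the form we need.

\begin{lemma}\label{lem:conv}
Let $u_j,v_j$ be smooth, psh and uniformly bounded in a ball $B$, with
$u_j\downarrow u$ and $v_j\downarrow v$. If $F\in C(\R^2)$, then
$F(u_j,v_j)\,\cH(u_j)^2\to F(u,v)\,\cH(u)^2$ weakly in $B$.
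\end{lemma}

\begin{proof}
We may assume $|u_j|,|v_j|\leq1$. We claim that for $K\subset B$
compact and $\e>0$,
\begin{equation}\label{eq:incap}
\lim_{j\to\infty}\ \sup_w\int_{K\cap\{u_j-u>3\e\}}\cH(w)^2=0,
\end{equation}
the supremum being over smooth psh $w$ with $|w|\leq1$. To prove this,
replace $u_j$ by $\hat u_j$. The numbers $e_j=\int_Bu_j\cM(u_j)$ are
then bounded, and since the sets in \eqref{eq:incap} decrease, we may
pass to a subsequence along which $e_j$ converges. For $l>j$ let
$a=u_j-u_l\geq0$, which has compact support. By \eqref{eq:I1},
\begin{align*}
e_j-e_l&=\int a\,\cM(u_j)+\int u_l\,dd^ca\wedge dd^c(u_j+u_l)\\
&=\frac12\int a\,\{\cM(u_j)+\cM(u_l)+\cM(u_j+u_l)\}
+\int\cA(a,u_l)\wedge\Theta(u_j+u_l).
\end{align*}
The forms $\cA(a,u_l)=\cA(u_j,u_l)$ are bounded in $L^2$ by
Proposition \ref{prop:osc}, and tend to zero in $L^1$ by (B). So they
tend weakly to zero in $L^2$ as $j,l\to\infty$, whereas
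$\Theta(u_j+u_l)$ converges strongly. It follows that
$\int a\,\cM(u_l)\to0$. Now
\[
\{a>3\e\}\subset\{u_l<u_j+\e(w-2)\}\subset\{a>\e\},
\]
and $\e^2\cH(w)^2\leq\cM(u_j+\e w)$. Theorem \ref{thm:smooth} yields
\[
\int_{\{a>3\e\}}\cH(w)^2\leq\e^{-3}\int a\,\cM(u_l).
\]
Letting $l\to\infty$ and then $j\to\infty$ proves \eqref{eq:incap}.

The claim applies to $v_j$ as well. So, by the uniform continuity of
$F$ on bounded sets and Proposition \ref{prop:osc},
\[
\lim_{i\to\infty}\ \sup_{j\geq i}
\int_K|F(u_j,v_j)-F(u_i,v_i)|\,\cH(u_j)^2=0 .
\]
For fixed $i$ we have $F(u_i,v_i)\cH(u_j)^2\to F(u_i,v_i)\cH(u)^2$
weakly. Dominated convergence as $i\to\infty$ finishes the proof.
\end{proof}

\section{Comparison principle for bounded functions}\label{sec:bounded}

\begin{theorem}\label{thm:bounded}
Let $\Omega$ be an almost complex surface carrying a smooth strictly
psh function $\rho$. Let $u,v$ be locally bounded and psh in $\Omega$,
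with $\{u>v+\e\}\Subset\Omega$ for every $\e>0$. If
$\cH(u)^2\geq\cH(v)^2$ as measures on $\{u>v\}$, then $u\leq v$ in
$\Omega$.
\end{theorem}

\begin{proof}
Suppose not. Multiplying $u$ and $v$ by a positive constant, we can
assume $\sup(u-v)=8$.

{\bf Step 1.} We localize. Let $D\Subset\Omega$ be an open
neighborhood of the closure of $\{u-v>1\}$, and normalize $\rho$ so
that $|\rho|\leq1$ in $D$. Then $b=\sup_D(u+\rho-v)\geq7$, and a
maximizing sequence accumulates at a point of $D$. Take a ball
$B=\{|x|<R\}$ centered at this point, with $2B\Subset D$, and
$\eta,\delta>0$ with $\cH(\rho-\eta|x|^2)\geq\delta\omega$ in $2B$.
Set
\[
U=u+\rho-\eta|x|^2-b,\qquad h=v-U .
\]
Then $h\geq\eta|x|^2$ and $\inf_Bh=0$. On $B\cap\{h<1\}$ we have $u>v$,
so
\begin{equation}\label{eq:order}
\cH(U)^2\geq\cH(u)^2\geq\cH(v)^2\qquad\text{on } B\cap\{h<1\}.
\end{equation}

By (A) there are smooth psh functions $U_j\downarrow U$ and
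$v_j\downarrow v$ in $2B$ with $\cH(U_j)\geq\delta\omega$. For fixed
$j$, Dini's theorem shows that $(U_l-v_j+\eta|x|^2)^+\to0$ uniformly
in $\bar B$ as $l\to\infty$. Replacing $U_j$ by a subsequence we thus
have
\[
h_j:=v_j-U_j\geq\eta|x|^2-1/j\qquad\text{in }\bar B .
\]
Choose constants $b_1,b_2$ so that $S_j=U_j+v_j+b_1$ satisfies
$0\leq S_j\leq b_2$ in $B$ for all $j$.

{\bf Step 2.} We derive a differential inequality. Fix $\e>0$, and for
$j>2/\e$ let $\lambda_j=-\log(h_j+\e)$. This is the logarithmic
substitution used for divergence form equations, as in \cite{Mo}.
Since $\cH(h_j)\wedge\cH(S_j)=\cH(v_j)^2-\cH(U_j)^2$, we get from
\eqref{eq:N}
\begin{align*}
dd^c\lambda_j\wedge dd^cS_j
&=\frac{\cH(U_j)^2-\cH(v_j)^2}{h_j+\e}
+\cG(\lambda_j)\wedge\cH(S_j)+\Theta(\lambda_j)\wedge\Theta(S_j)\\
&\geq\frac{\cH(U_j)^2-\cH(v_j)^2}{h_j+\e}
-\frac{N^2}{4\delta}\,|dS_j|^2\omega^2 .
\end{align*}
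The last term does not involve $\e$. The sign of the corrected
operator lets us cancel it, because
\[
dd^c(S_j^2)\wedge dd^cS_j=2S_j\,\cM(S_j)+2\,\cG(S_j)\wedge\cH(S_j)
\geq2\delta\,|dS_j|^2\omega^2 .
\]
Hence $W_j=\lambda_j+\beta S_j^2$, with $\beta=N^2/(8\delta^2)$,
satisfies
\begin{equation}\label{eq:W}
dd^cW_j\wedge dd^cS_j\geq\frac{\cH(U_j)^2-\cH(v_j)^2}{h_j+\e}.
\end{equation}

{\bf Step 3.} Let $c=\min\{1,\eta R^2\}/4$, $k=\beta b_2^2-\log c$,
and $w_j=(W_j-k)^+$. Where $w_j>0$ we have $h_j+\e<c$, and so
$|x|<R/2$. Multiply \eqref{eq:W} by $w_j$ and integrate by parts:
\[
\delta\int_B|dw_j|^2\omega^2\leq\int_B\cG(w_j)\wedge\cH(S_j)
\leq\int_B\frac{w_j}{h_j+\e}\,\{\cH(v_j)^2-\cH(U_j)^2\}.
\]
Since $h_j+\e\geq\e/2$, we can write $w_j/(h_j+\e)=F(U_j,v_j)$ with
$F\geq0$ continuous and independent of $j$. The function $F(U,v)$
vanishes outside $\{h<1\}$. By Lemma \ref{lem:conv} and
\eqref{eq:order}, the right hand side has a nonpositive limit. So
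$w_j\to0$ in $L^2(B)$ by Poincar\'e's inequality, and this implies
$h+\e\geq e^{-k}$ almost everywhere in $B$. As $k$ is independent of
$\e$, we get $U+e^{-k}\leq v$ almost everywhere, hence everywhere, in
$B$. This contradicts $\inf_Bh=0$.
\end{proof}

\begin{remark}\rm
A strictly psh function is also assumed to exist in
\cite[Section 5.3]{P2}, and the assumption cannot be dropped. On the
product of a disc with $\C\mathbb P^1$, every bounded psh function has
zero Monge--Amp\`ere measure.
\end{remark}

\section{Capacity estimate}\label{sec:capacity}

In this section $\Omega=\{\rho<0\}$ is strictly pseudoconvex. For
$O\subset\Omega$ open let
\[
\capa(O)=\sup\left\{\int_O\cH(v)^2:\ v\text{ psh in }\Omega,\
-1\leq v\leq0\right\}.
\]
For $E\Subset\Omega$, $\capa^*(E)$ is the infimum of $\capa(O)$ over
open sets $O\supset E$. The extremal function $u_E^*$ is the upper
semicontinuous regularization of the supremum of all psh $u\leq0$ with
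$u\leq-1$ on $E$.

\begin{theorem}\label{thm:capacity}
There is $C$, depending only on $\Omega$ and $J$, such that for every
$E\Subset\Omega$
\[
\capa^*(E)\leq C\int_\Omega\cH(u_E^*)^2 .
\]
\end{theorem}

This follows from an estimate on sublevel sets, which will be used
again in Section \ref{sec:max}.

\begin{proposition}\label{prop:sublevel}
There are $\gamma\in(0,1/6]$ and $C$, depending only on $\Omega$ and
$J$, with the following property. Let $h\geq0$ be smooth and psh in
$\Omega$ with $D=\{h<1\}\Subset\Omega$, and let $v$ be smooth and psh
in $D$ with $|v|\leq1$. Then
\[
\int_{\{h<\gamma\}}\cH(v)^2\leq C\int_D\cH(h)^2 .
\]
\end{proposition}

\begin{proof}
The statement does not involve $\omega$, so we take $\omega=\cH(\rho)$,
and $N$ as in \eqref{eq:N} on $\bar\Omega$. The function
$\psi=e^{4N\rho}\leq1$ has
$\cH(\psi)=4N\psi\,\omega+\cG(\psi)/\psi$. Therefore
\[
\cH(\psi)\geq4N\psi\,\omega,\qquad
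\cM(\psi)\geq\cH(\psi)^2\geq8N|d\psi|^2\omega^2 .
\]
Let $w=(\psi-h)^+$. It has compact support, and $w\leq\psi$ because
$h\geq0$. Integrating by parts,
\[
\int w\,\cM(h)=\int w\,\cM(\psi)+\int\cG(w)\wedge\cH(h+\psi)
\geq4N\int w\,(|d\psi|^2+|dw|^2)\,\omega^2 .
\]
On $\{w>0\}$ we have $h=\psi-w$, so
$\Theta(h)^2\leq2N(|d\psi|^2+|dw|^2)\,\omega^2$ there. Thus the
commutator term accounts for at most half of $\int w\,\cM(h)$, and
\begin{equation}\label{eq:half}
\int w\,\cM(h)\leq2\int w\,\cH(h)^2\leq2\int_D\cH(h)^2 .
\end{equation}
Let $6\gamma=\min_{\bar\Omega}\psi$. Then
\[
\{h<\gamma\}\subset\{h<\gamma(2+v)\}\subset\{h<3\gamma\}
\subset\{w\geq3\gamma\},
\]
and Theorem \ref{thm:smooth} gives
\[
\gamma^2\int_{\{h<\gamma\}}\cM(v)\leq\int_{\{h<3\gamma\}}\cM(h)
\leq\frac1{3\gamma}\int w\,\cM(h).
\]
Now use \eqref{eq:M} and \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:capacity}]
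Choose $\Lambda$ with $\Lambda\rho\leq-1$ on $E$, and let
$K=\{\Lambda\rho\leq-1/2\}$. By Choquet's lemma there are psh functions
$u_k$, increasing almost everywhere to $u_E^*$, with
$\max\{-1,\Lambda\rho\}\leq u_k\leq0$ and $u_k=-1$ on $E$. Fix $k$ and
put $h=2(u_k+1)$. The set $O=\{h<\gamma\}$ is open and contains $E$,
and $\{h<1\}\subset K$.

Let $v$ be psh with $-1\leq v\leq0$, and take smooth psh
$h_i\downarrow h$ and $v_j\downarrow v$. For $j$ large $|v_j|\leq1$ on
$K$, so
\[
\int_{\{h_i<\gamma\}}\cH(v_j)^2\leq C\int_K\cH(h_i)^2 .
\]
Let $j\to\infty$ and then $i\to\infty$. The sets $\{h_i<\gamma\}$ are
open and increase to $O$, and $K$ is compact, so weak convergence
gives
\[
\capa^*(E)\leq\capa(O)\leq4C\int_K\cH(u_k)^2 .
\]
By (B) we can let $k\to\infty$.
\end{proof}

\section{Chern--Levine--Nirenberg inequality}\label{sec:CLN}

\begin{theorem}\label{thm:CLN}
Let $\Omega$ be an almost complex surface. If $u,v$ are psh in
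$\Omega$ and $v$ is locally bounded, then $u$ is locally integrable
with respect to $\cH(v)^2$. More precisely, for $K$ compact and $D$
open with $K\subset D\Subset\Omega$, there is $C$ independent of $u,v$
such that
\[
\int_K|u|\,\cH(v)^2\leq C\,\|u\|_{L^1(D)}\,\|v\|_{L^\infty(D)}^2 .
\]
\end{theorem}

Formula \eqref{eq:I2} leads to the cubic term
$\int\cA(u,v)\wedge\Theta(v)$, which is absent when $J$ is integrable.
We prepare for its estimate in two subsections. In both of them $B$ is
a ball, $K\subset B$ is an arbitrary compact set, and $u,v$ are smooth
psh functions in $B$ with
\begin{equation}\label{eq:normal}
u\leq-1,\qquad\|u\|_{L^1(B)}\leq C_0,\qquad|v|\leq C_0 .
\end{equation}
Constants may depend on $J,\omega,B,K$ and $C_0$.

\subsection{Estimates at small scales}
Fix a smooth frame $Z_1,Z_2$ of $(1,0)$ fields near $\bar B$. Given
$x$ in a neighborhood of $K$, use the affine coordinates
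\[
\C^2\ni z\longmapsto x+2\operatorname{Re}\,(z_1Z_1(x)+z_2Z_2(x)).
\]
Fix $r_0<1/2$ such that $\{|z|\leq2r_0\}\subset B$ for all these $x$.
In these coordinates $Z_j=\p/\p z_j+O(|z|)$. Let
\[
P\phi=\sum_{j,k}z_j\bar z_k\,\p\pb\phi\,(Z_j,\bar Z_k),\qquad
\cL=\sum_{j,k}z_j\bar z_k\frac{\p^2}{\p z_j\p\bar z_k},\qquad
d\mu=\frac{dV}{|z|^4},
\]
where $dV$ is Lebesgue measure in $\C^2$. Then $P\phi\geq0$ if $\phi$
is psh. The operator $P-\cL$ has smooth coefficients, those of second
order being $O(|z|^3)$ and those of first order $O(|z|^2)$. Moreover
$\cL$ is formally self-adjoint for $\mu$, since $\mu$ is invariant
under multiplication by nonzero complex numbers.

Suppose $\kappa$ is smooth for $z\neq0$ and supported in
$\{|z|\leq r_0\}$, and that
\[
[\kappa]:=|\kappa|+|z||D\kappa|+|z|^2|D^2\kappa|
\]
is bounded. If $\phi$ is smooth and $[\kappa]\,\phi=O(|z|)$ at the
origin, then two integrations by parts give, uniformly in $x$,
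\begin{equation}\label{eq:P}
\left|\int\kappa\,P\phi\,d\mu-\int\phi\,\cL\kappa\,d\mu\right|
\leq C\int[\kappa]\,|z|\,|\phi|\,d\mu .
\end{equation}
Indeed, cutting $\kappa$ off at $|z|=\e$ only produces errors which
are $O(\e)$. Below, $\zeta$ is a smooth function with
$0\leq\zeta\leq1$, $\zeta=1$ on $(-\infty,1/2]$ and $\zeta=0$ on
$[1,\infty)$.

The first consequence is a version of Skoda's integrability theorem
\cite{Sk}.

\begin{lemma}\label{lem:exp}
There are $C,c_1>0$ such that $|K\cap\{u\leq-t\}|\leq Ce^{-c_1t}$ for
all $t>0$. In particular $\|u\|_{L^q(K)}\leq C_q$ for each $q<\infty$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:P} with $\phi=u$ and $\kappa=|z|\,\zeta(|z|/r_0)$.
Since $\cL|z|=|z|/4$, $u<0$ and $\kappa Pu\geq0$,
\[
\int_{|z|<r_0}|u|\,|z|\,d\mu\leq C+C\int_{|z|<r_0}|u|\,|z|^2\,d\mu .
\]
The part of the last integral near the origin is absorbed on the left,
and the rest is bounded by \eqref{eq:normal}. Hence
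$\int_{|z|<r_0}|u||z|\,d\mu\leq C$.

For $r<r_0/2$ take next $\kappa=\zeta(|z|/r_0)\log(1+|z|^2/r^2)$. Here
$[\kappa]\leq C|\log r|$, and $\cL\kappa=r^2|z|^2/(r^2+|z|^2)^2$ for
$|z|<r_0/2$. So \eqref{eq:P} gives
\[
r^{-4}\int_{|z|<r}|u|\,dV\leq C|\log r| .
\]
Therefore the averages of $u$ over the Euclidean balls of small radius
$r$ centered in $K$ are at least $-C_1|\log r|$.

For $t$ large let $r=e^{-t/(2C_1)}$ and $w=m(u,-t)$, and let $w_r(x)$
be the average of $w$ over the ball of center $x$ and radius $r$. On
$K\cap\{u\leq-t\}$ we have $w_r-w\geq t/2-1$. On the other hand,
Proposition \ref{prop:osc} applied to $w/t$ on a larger compact set
gives $\|w_r-w\|_{L^2(K)}\leq Crt$. Thus
$|K\cap\{u\leq-t\}|\leq Cr^2$.
\end{proof}

A direct integration by parts bounds $\int\Xi\wedge\theta(v)$ by the
derivatives of $\Xi$ along $\bar Z_1,\bar Z_2$. We need a bound by the
derivatives along $Z_1,Z_2$ instead.

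\begin{proposition}\label{prop:cancel}
Let $r_1=r_0^2$. If $\Xi$ is a smooth $(0,2)$ form supported in $K$
and $0<r\leq r_1$, then
\[
\left|\int\Xi\wedge\theta(v)\right|
\leq\frac C{|\log r|}\,\|\p\Xi\|_{L^1}+\frac Cr\,\|\Xi\|_{L^{4/3}} .
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:P} with $\phi=v-v(x)$ and
$\kappa=1-\zeta(\log|z|/\log r)$. This $\kappa$ equals $1$ for
$|z|\leq r$ and $0$ for $|z|\geq\sqrt r$. The annulus in between has
$\mu$--measure $O(|\log r|)$, and $|\cL\kappa|\leq C|\log r|^{-2}$
there. Hence
\begin{equation}\label{eq:lelong}
\int_{|z|<r}Pv\,d\mu\leq\frac C{|\log r|}+C\sqrt r
\leq\frac C{|\log r|}.
\end{equation}
Now define
\[
\kappa^r_{jk}=\zeta(|z|/r)\,\frac{z_jz_k}{|z|^2},\qquad
b^r_{jk}(x)=\frac2{\pi^2}\int(v-v(x))\,\cL\kappa^r_{jk}\,d\mu .
\]
Since $[\kappa^r_{jk}]\leq C$ and $Pv\geq0$, it follows from
\eqref{eq:P} and \eqref{eq:lelong} that
\begin{equation}\label{eq:b}
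|b^r_{jk}(x)|\leq C/|\log r| .
\end{equation}

The function $\cL\kappa^r_{jk}$ changes sign under $z\mapsto iz$. So
it has mean zero on spheres, and $b^r_{jk}$ is a principal value
singular integral of $v$. For $|z|<r/2$ its kernel with respect to
$dV$ is
\[
-\frac2{\pi^2}\,\frac{z_jz_k}{|z|^6}
=\frac{\p^2}{\p\bar z_j\p\bar z_k}\left(-\frac1{\pi^2|z|^2}\right),
\]
and $-1/(\pi^2|z|^2)$ is the fundamental solution of
$\sum_l\p^2/\p z_l\p\bar z_l$. These are the kernels of second order
complex Riesz transforms; compare \cite{IM}, where such transforms are
analyzed along complex lines. Consequently $v\mapsto b^{r_1}_{jk}$ is
a classical pseudodifferential operator of order zero, whose principal
symbol is
\[
\frac{\sigma(\bar Z_j)\,\sigma(\bar Z_k)}
{\sum_l\sigma(Z_l)\,\sigma(\bar Z_l)},
\]
$\sigma(Z)$ being the symbol of $Z$. The first order terms cancel in
the operator $v\mapsto\bar Z_jv-\sum_kZ_kb^{r_1}_{jk}$. So it has
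order zero, and is bounded from $L^4(B)$ to $L^4(K)$,
\cite[Chapter VI]{St}.

The difference $b^r_{jk}-b^{r_1}_{jk}$ is the integral of $v$ against
a smooth kernel. This kernel vanishes for $|x-y|\leq cr$, and its
gradient in $x$ is $O(|x-y|^{-5})$. Thus the gradient of the
difference is at most $C/r$. Altogether,
\begin{equation}\label{eq:decomp}
\bar Z_jv=\sum_kZ_kb^r_{jk}+e_j,\qquad\|e_j\|_{L^4(K)}\leq C/r .
\end{equation}

Let $f=\Xi(\bar Z_1,\bar Z_2)$. Then
$\Xi\wedge\theta(v)=\sum_jn_jf\,\bar Z_jv\;\omega^2$ with fixed smooth
functions $n_j$, and $|Z_kf|\leq C(|\p\Xi|+|\Xi|)$. Insert
\eqref{eq:decomp}, integrate $Z_k$ by parts, and apply \eqref{eq:b}
and H\"older's inequality.
\end{proof}

\subsection{Bilinear estimates}
The function $\ell=-\sqrt{-u}$ is psh, satisfies the same kind of
bounds as $u$ in \eqref{eq:normal}, and
\begin{equation}\label{eq:ell}
\cG(u)\leq4|u|^{3/2}\,\cH(\ell).
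\end{equation}

\begin{lemma}\label{lem:bilinear}
We have $\|du\|_{L^{4/3}(K)}\leq C$ and
\[
\int_K|u|\,\cH(v)\wedge\omega+\int_K\cH(u)\wedge\cH(v)\leq C .
\]
\end{lemma}

\begin{proof}
Integrating $Lu$ and $L\ell$ by parts against a cutoff function shows
that $\cH(u)$ and $\cH(\ell)$ are bounded in $L^1$ on compact sets. By
\eqref{eq:ell}, $|u|^{-3/4}du$ is then bounded in $L^2(K)$. Since
$|u|^{3/4}$ is bounded in $L^4(K)$ by Lemma \ref{lem:exp}, the first
assertion follows.

Let $0\leq\chi\in C_0^\infty(B)$ equal $1$ on $K$. We have
\[
\int\chi u\,Lv\;\omega^2=\int v\,L^*(\chi u)\,\omega^2,\qquad
|L^*(\chi u)|\leq C(Lu+|du|+|u|),
\]
which bounds the first integral. For the second, \eqref{eq:I1} gives
\begin{align*}
\int\chi\,\cH(u)\wedge\cH(v)
&=\int u\,\cH(\chi)\wedge\cH(v)+\int u\,\Theta(\chi)\wedge\Theta(v)\\
&\qquad-\int\chi\,\Theta(u)\wedge\Theta(v)
-\int\cA(\chi,u)\wedge\Theta(v).
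\end{align*}
The first term on the right is controlled by the estimate just proved,
on the support of $\chi$. In the second and third we integrate by
parts to remove the derivative from $v$. Only products
$Z_ku\,\bar Z_jv$ and their conjugates occur in the third, and
$|\bar Z_jZ_ku|\leq C(Lu+|du|)$. So both terms are bounded. The last
integral is $2\operatorname{Re}\int\Xi\wedge\theta(v)$ with
$\Xi=i\,\pb\chi\wedge\pb u$. As $|\p\Xi|\leq C(Lu+|du|)$, it is
bounded by Proposition \ref{prop:cancel} with $r=r_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CLN}}
We first show that \eqref{eq:normal} implies
\begin{equation}\label{eq:smoothCLN}
\int_K|u|\,\cM(v)\leq C .
\end{equation}
After dividing by $C_0$, replace $v$ by the function $\hat v$ of
\eqref{eq:hat}. Take $\chi\in C_0^\infty(B)$ with $0\leq\chi\leq1$ and
$\chi=1$ near $K_0$, and apply \eqref{eq:I2} with $\chi u$ in place of
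$\chi$. On the support of $d\chi$, $v$ is a fixed smooth function, so
the terms containing derivatives of $\chi$ are bounded by Lemma
\ref{lem:bilinear}. Therefore
\[
\int\chi|u|\,\cM(v)\leq C+\int\chi\,\cG(v)\wedge\cH(u)
+2\left|\int\chi\,\pb u\wedge\pb v\wedge\theta(v)\right| .
\]
Let $\beta=\cH(v)+\cG(v)+\omega$. Then $\beta\leq\cH(V)$ for the
bounded psh function $V=v+(v+4)^2+C\rho_B$. Lemma \ref{lem:bilinear},
applied to $(u,V)$ and to $(\ell,V)$, gives
\begin{equation}\label{eq:beta}
\int_{\operatorname{supp}\chi}
\{|u|\,\omega+\cH(u)+\cH(\ell)\}\wedge\beta\leq C .
\end{equation}
So only the cubic term remains.

Let $\eta_t$, $t=1,2,4,\dots$, be a smooth partition of unity on
$(-\infty,-1]$, with $\eta_t$ supported in $[-2t,-t/2]$ and
$|\eta_t'|\leq C/t$. Put
\[
\Xi_t=\chi\,\eta_t(u)\,\pb u\wedge\pb v,\qquad
E_t=\operatorname{supp}\chi\cap\{t/2\leq|u|\leq2t\}.
\]
By \eqref{eq:ell}, \eqref{eq:beta} and Lemma \ref{lem:exp},
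\begin{equation}\label{eq:levels}
\int_{E_t}\cG(u)\wedge\beta\leq Ct^{3/2},\qquad
\int_{E_t}\omega\wedge\beta\leq\frac Ct,\qquad
|E_t|\leq Ce^{-c_1t/2}.
\end{equation}
Now
\begin{align*}
\p\Xi_t&=\eta_t(u)\,\p\chi\wedge\pb u\wedge\pb v
+\chi\,\eta_t'(u)\,\p u\wedge\pb u\wedge\pb v\\
&\qquad+\chi\,\eta_t(u)\,\p\pb u\wedge\pb v
-\chi\,\eta_t(u)\,\pb u\wedge\p\pb v .
\end{align*}
For a nonnegative $(1,1)$ form $T$ and a real function $a$, the
Cauchy--Schwarz inequality gives
\[
\|T\wedge\pb a\|_{L^1(E_t)}^2
\leq C\int_{E_t}T\wedge\cG(a)\ \int_{E_t}T\wedge\omega .
\]
We use this for the last three terms, with $T=\cG(u)$, $\cH(u)$ and
$\cH(v)$, and bound the first by $C|du||dv|$. By \eqref{eq:beta} and
\eqref{eq:levels}, the four terms have $L^1$ norms at most $Ct^{1/4}$,
$Ct^{1/2}$, $C$ and $Ct^{1/4}$, respectively. Moreover
$\|\Xi_t\|_{L^2}^2\leq C\int_{E_t}\cG(u)\wedge\cG(v)$. Hence
\[
\|\p\Xi_t\|_{L^1}\leq Ct^{1/2},\qquad
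\|\Xi_t\|_{L^{4/3}}\leq\|\Xi_t\|_{L^2}|E_t|^{1/4}
\leq Ct^{3/4}e^{-c_1t/8}.
\]
Proposition \ref{prop:cancel} with $r=r_1e^{-c_1t/16}$ yields
\[
\left|\int\Xi_t\wedge\theta(v)\right|
\leq Ct^{-1/2}+Ct^{3/4}e^{-c_1t/16}.
\]
The sum over $t=1,2,4,\dots$ converges, and \eqref{eq:smoothCLN} is
proved.

Apply \eqref{eq:smoothCLN} to $u/\|u\|_{L^1(B)}-1$ and
$v/\|v\|_{L^\infty(B)}$. By \eqref{eq:M} we obtain
\[
\int_K|u|\,\cH(v)^2\leq C\|u\|_{L^1(B)}\|v\|^2_{L^\infty(B)}
\]
for smooth psh $u,v$ with $u\leq0$. In the general case, cover $K$ by
finitely many balls $\frac12B$ with $2B\Subset D$. Since $u$ is
$L$--subharmonic, $\sup_{\bar B}u\leq C\|u\|_{L^1(D)}$, and after
subtracting a constant of this size we can assume $u<0$ on $\bar B$.
Take smooth psh $u_i\downarrow u$ and $v_j\downarrow v$ in $2B$, and
apply the last inequality to $u_i,v_j$ on $\frac12B$ for $i$ large.
Let $j\to\infty$ by weak convergence, and then $i\to\infty$ by
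monotone convergence. \qed

\section{Maximum principle}\label{sec:max}

\begin{theorem}\label{thm:max}
Let $\Omega$ be strictly pseudoconvex and $1<p<\infty$. If
$u\in C^\infty(\bar\Omega)$ is psh, $u=0$ on $\p\Omega$ and
$\cH(u)^2=f\omega^2$, then
\[
\max_{\bar\Omega}|u|^2\leq C\,\|f\|_{L^p(\Omega)},
\]
where $C$ depends only on $\Omega,J,\omega$ and $p$.
\end{theorem}

We follow the scheme of \cite{K}, with Proposition
\ref{prop:sublevel} in place of the comparison principle. It requires
a comparison of volume with capacity.

\begin{lemma}\label{lem:volume}
For each $q\geq1$ there is $c>0$ such that every open set
$O\subset\Omega$ admits a smooth psh function $v$ in $\Omega$ with
$|v|\leq1$ and $\int_O\cH(v)^2\geq c\,|O|^{1/q}$.
\end{lemma}

\begin{proof}
If $B$ is a ball of radius $R$ and $\psi\in C^\infty(\bar B)$ vanishes
on $\p B$, then \eqref{eq:I2} with $\chi=-\rho_B$ reads
\[
\int_B\cG(\psi)\wedge\cH(\rho_B)
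=\int_B|\rho_B|\,\{\cH(\psi)^2+\Theta(\psi)^2\}
-\int_B\cA(\rho_B,\psi)\wedge\Theta(\psi).
\]
Here $|\rho_B|+|d\rho_B|=O(R)$, whereas $\cH(\rho_B)$ is independent
of $R$. For $R$ small the terms with $\Theta$ are absorbed on the
left. By Poincar\'e's inequality, if $\psi$ is also psh then
\begin{equation}\label{eq:energy}
\|\psi\|_{L^1(B)}^2\leq C\int_B\cH(\psi)^2 .
\end{equation}

Cover $\bar\Omega$ by finitely many balls $\frac12B$ such that
\eqref{eq:energy} holds in $B$ and $\rho$ is strictly psh near
$\bar B$. For one of them there is a compact set
$E\subset O\cap\frac12B$ with $|E|\geq c|O|$. Choose
$0<g\in C^\infty(\bar B)$ with $g\geq1$ on $E$ and
$\int_Bg\,\omega^2\leq2|E|$. By (C), solve $\cH(\psi)^2=g\omega^2$ with
$\psi=0$ on $\p B$. By \eqref{eq:energy} and Lemma \ref{lem:exp},
\[
\|\psi\|_{L^{2q}(\frac12B)}\leq C|E|^{1/2}.
\]
So $\psi>-\tau$ on at least half of $E$, where
$\tau=C'|E|^{1/2-1/(2q)}$. The function $v_1=\frac12m(\psi/\tau,-2)$
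is psh in $B$, $|v_1|\leq1$, and
\[
\int_E\cH(v_1)^2\geq\frac{|E|}{8\tau^2}=c\,|E|^{1/q}.
\]
Form $\hat v_1$ as in \eqref{eq:hat}, with $K$ the closure of
$\frac12B$, and take $\chi\in C_0^\infty(B)$ equal to $1$ near $K_0$.
For a fixed large $C$ the function $\chi\hat v_1+C\rho$ is psh in
$\Omega$, and a fixed small multiple of it has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Normalize $\min u=-2$; we must bound $\|f\|_{L^p}$ from below. Let
$h=u+2$, $V(s)=|\{h<s\}|$ and $q=2p/(p-1)$. For $0<s\leq1$, Lemma
\ref{lem:volume} and Proposition \ref{prop:sublevel} applied to $h/s$
give
\[
V(\gamma s)^{1/q}\leq\frac C{s^2}\int_{\{h<s\}}f\,\omega^2
\leq\frac C{s^2}\,\|f\|_{L^p}\,V(s)^{2/q}.
\]
Hence the numbers
\[
y_j=(C\|f\|_{L^p})^q\,\gamma^{-2q(j+1)}\,V(\gamma^j)
\]
satisfy $y_{j+1}\leq y_j^2$. Since $h$ is smooth and vanishes at an
interior point, $V(s)\geq c_us^4$ with $c_u>0$. In particular
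$f\not\equiv0$, and $y_j$ decays at most exponentially. This forces
$y_0\geq1$, that is, $(C\|f\|_{L^p})^q\,|\Omega|\geq\gamma^{2q}$.
\end{proof}

\subsection{The Dirichlet problem}

\begin{theorem}\label{thm:dirichlet}
Let $\Omega$ be strictly pseudoconvex, $\phi\in C(\p\Omega)$ and
$0\leq f\in L^p(\Omega)$, $1<p<\infty$. There is exactly one bounded
psh function $u$ with $\cH(u)^2=f\omega^2$ which tends to $\phi$ at
$\p\Omega$, and it is continuous in $\bar\Omega$.
\end{theorem}

\begin{proof}
Uniqueness follows from Theorem \ref{thm:bounded}. Take smooth
$f_j>0$ and $\phi_j$ with $f_j\to f$ in $L^p$ and $\phi_j\to\phi$
uniformly, and let $u_j$ be given by (C). Let $\psi$ be the solution
with zero boundary values and density $((f_j-f_l)^2+\e^2)^{1/2}$. Then
$\cH(u_j+\psi)^2\geq\cH(u_l)^2$. Applying Theorems \ref{thm:bounded}
and \ref{thm:max} and letting $\e\to0$, we get
\[
u_j-u_l\leq\max_{\p\Omega}|\phi_j-\phi_l|+C\|f_j-f_l\|_{L^p}^{1/2}.
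\]
So $u_j$ converges uniformly, and by (B) the limit is a solution.
\end{proof}

\subsection{Compact surfaces}
For $\varphi\in W^{1,2}$ we understand $(\omega+\cH(\varphi))^2$ as
$\omega^2+2\,\omega\wedge\cH(\varphi)+\cH(\varphi)^2$.

\begin{theorem}\label{thm:compact}
Let $(M,J)$ be a compact connected almost complex surface, and let
$0\leq f\in L^p(M)$, $1<p<\infty$, with $\int f\omega^2>0$. There are
a constant $b>0$ and a function $\varphi\in C(M)\cap W^{1,2}(M)$ such
that
\[
\omega+\cH(\varphi)\geq0,\qquad(\omega+\cH(\varphi))^2=b\,f\,\omega^2 .
\]
\end{theorem}

\begin{proof}
When $f$ is smooth and positive there is a smooth solution with
$\omega+\cH(\varphi)>0$, by the main theorem of \cite{CTW}. Take smooth
$f_j>0$ converging to $f$ in $L^p$, and solutions $(\varphi_j,b_j)$
with $\max\varphi_j=0$. Since $L\varphi_j\geq-1$, the weak Harnack
inequality gives $\|\varphi_j\|_{L^1}\leq C$. Integrating the
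inequality $(b_jf_j)^{1/2}\leq1+L\varphi_j$ then gives $b_j\leq C$.

We localize at an extremum, as in \cite{Bl} and \cite{GL}. Fix
$p_1\in(1,p)$. For $0<\delta\leq1$ let
\[
\Phi=(1-\delta)\varphi_l-\varphi_j,\qquad
E=\{\Phi\geq\max\Phi-\delta\}.
\]
We claim that, with $c>0$ independent of $j,l,\delta$,
\begin{equation}\label{eq:claim}
c\,\delta^2\leq b_j\|f_j\|_{L^{p_1}(E)} .
\end{equation}
Fix a finite cover of $M$ by balls $\frac12B$, and positive multiples
$\sigma_B$ of $\rho_B$ with $\cH(\sigma_B)\leq\omega$ and
$\sigma_B\geq-1$ in $B$. There is $a>0$ with $\sigma_B\leq-a$ in each
$\frac12B$. Choose $B$ so that $\frac12B$ contains a maximum point of
$\Phi$. Let $0<g\in C^\infty(\bar B)$ satisfy $g>b_jf_j$ on
$E\cap\bar B$, and solve $\cH(\psi)^2=g\omega^2$ with $\psi=0$ on
$\p B$. If $\max|\psi|<a\delta$, then $\Phi-\delta\sigma_B+\psi$ has
an interior maximum larger than $\max\Phi$. The point where it is
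attained lies in $E$, and there
\[
\omega+\cH(\varphi_j)\geq(1-\delta)(\omega+\cH(\varphi_l))
+\delta(\omega-\cH(\sigma_B))+\cH(\psi)\geq\cH(\psi),
\]
contrary to $g>b_jf_j$. So $a^2\delta^2\leq C\|g\|_{L^{p_1}}$ by
Theorem \ref{thm:max}. Since $E$ is closed, taking the infimum over
$g$ proves \eqref{eq:claim}.

By H\"older's inequality, \eqref{eq:claim} implies $b_j\geq c$ and
$|E|\geq c(\delta)>0$. For $\delta=1$ this says that
$\varphi_j\leq\min\varphi_j+1$ on a set of measure at least $c(1)$, so
$|\varphi_j|\leq C$. Locally $\varphi_j+C\rho_B$ is psh. By
Proposition \ref{prop:osc}, $\varphi_j$ is thus bounded in $W^{1,2}$,
and we may assume that it converges in $L^1$ and that $b_j\to b>0$.
For general $\delta$ we have
$\varphi_l-\varphi_j\geq\max(\varphi_l-\varphi_j)-C\delta$ on $E$, and
therefore
\[
\max(\varphi_l-\varphi_j)\leq C\delta
+\frac{\|\varphi_l-\varphi_j\|_{L^1}}{c(\delta)} .
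\]
Hence $\varphi_j$ converges uniformly, and (B) allows us to pass to
the limit in the equation.
\end{proof}

\begin{thebibliography}{CTW19}

\bibitem[BT82]{BT} E. Bedford and B. A. Taylor, \emph{A new capacity
for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[Blo11]{Bl} Z. B\l ocki, \emph{On the uniform estimate in the
Calabi--Yau theorem, II}, Sci. China Math. \textbf{54} (2011),
1375--1377.

\bibitem[CLN69]{CLN} S. S. Chern, H. I. Levine and L. Nirenberg,
\emph{Intrinsic norms on a complex manifold}, Global Analysis, Univ.
Tokyo Press, 1969, 119--139.

\bibitem[CTW19]{CTW} J. Chu, V. Tosatti and B. Weinkove, \emph{The
Monge--Amp\`ere equation for non-integrable almost complex structures},
J. Eur. Math. Soc. \textbf{21} (2019), 1949--1984.

\bibitem[Del96]{De} P. Delano\"e, \emph{Sur l'analogue
presque-complexe de l'\'equation de Calabi--Yau}, Osaka J. Math.
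\textbf{33} (1996), 829--846.

\bibitem[Dem12]{Dem} J.-P. Demailly, \emph{Complex analytic and
differential geometry}, online book, 2012.

\bibitem[GL21]{GL} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic
envelopes 3: Solving Monge--Amp\`ere equations on hermitian manifolds},
arXiv:2107.01938.

\bibitem[GM04]{GM} C. E. Guti\'errez and A. Montanari, \emph{Maximum
and comparison principles for convex functions on the Heisenberg
group}, Comm. Partial Differential Equations \textbf{29} (2004),
1305--1334.

\bibitem[GP22]{GP} B. Guo and D. H. Phong, \emph{On $L^\infty$
estimates for fully nonlinear partial differential equations},
arXiv:2204.12549.

\bibitem[HL15]{HL} F. R. Harvey and H. B. Lawson, \emph{Potential
theory on almost complex manifolds}, Ann. Inst. Fourier \textbf{65}
(2015), 171--210.

\bibitem[HLP14]{HLP} F. R. Harvey, H. B. Lawson and S. Pli\'s,
\emph{Smooth approximation of plurisubharmonic functions on almost
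complex manifolds}, arXiv:1411.7137.

\bibitem[IM96]{IM} T. Iwaniec and G. Martin, \emph{Riesz transforms
and related singular integrals}, J. Reine Angew. Math. \textbf{473}
(1996), 25--57.

\bibitem[KN13]{KN} S. Ko\l odziej and N. C. Nguyen, \emph{Weak
solutions to the complex Monge--Amp\`ere equation on Hermitian
manifolds}, arXiv:1312.5491.

\bibitem[Kol98]{K} S. Ko\l odziej, \emph{The complex Monge--Amp\`ere
equation}, Acta Math. \textbf{180} (1998), 69--117.

\bibitem[Mos61]{Mo} J. Moser, \emph{On Harnack's theorem for elliptic
differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961),
577--591.

\bibitem[Pli11]{P1} S. Pli\'s, \emph{The Monge--Amp\`ere equation on
almost complex manifolds}, arXiv:1106.3356.

\bibitem[Pli13]{P2} S. Pli\'s, \emph{Monge--Amp\`ere operator on four
dimensional almost complex manifolds}, arXiv:1305.3461.

\bibitem[Pli18]{P3} S. Pli\'s, \emph{On the relative capacity on
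almost complex surface}, arXiv:1809.11006.

\bibitem[Sko72]{Sk} H. Skoda, \emph{Sous-ensembles analytiques d'ordre
fini ou infini dans $\C^n$}, Bull. Soc. Math. France \textbf{100}
(1972), 353--408.

\bibitem[Ste93]{St} E. M. Stein, \emph{Harmonic analysis}, Princeton
Univ. Press, 1993.

\bibitem[TW97]{TW} N. S. Trudinger and X.-J. Wang, \emph{Hessian
measures I}, Topol. Methods Nonlinear Anal. \textbf{10} (1997),
225--239.

\bibitem[WZ09]{WZ} H. Wang and P. Zhu, \emph{On a generalized
Calabi--Yau equation}, arXiv:0911.0784.

\end{thebibliography}

\end{document}
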